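\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt,topsep=5pt}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\bw}{bw}

\title{Unavoidable Minors of Matroids with Tangles of Large Breadth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
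We prove that, for every $k\ge3$, every finite matroid with a tangle of order $k$ and large breadth has a minor that is $k$-connected up to sets of bounded size and is a flower with many petals of bounded size. Both bounds depend only on $k$, and no assumption is made on representability or branch-width. The connectivity of the flower lies between $k-1$ and $2k-4$, and the upper bound is best possible. This gives a structural answer, in every order, to the unavoidable-minor problem that led Brettell, Jowett, Oxley, Semple, and Whittle to introduce breadth.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}
Oporowski, Oxley, and Thomas~\cite{OOT93} found the unavoidable minors of large $3$-connected graphs and of large internally $4$-connected graphs. Ding, Oporowski, Oxley, and Vertigan~\cite{DOOV97} showed that a sufficiently large $3$-connected matroid has as a minor a long line, a large wheel, whirl, or spike, a large $M(K_{3,n})$, or the dual of one of these. For graphs, Geelen and Joeris~\cite{GJ16} settled all higher orders. They proved that a large $k$-connected set of vertices forces a large $K_{k,n}$ or a large generalized wheel, a graph built from many copies of a small tree arranged in a cycle.

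For matroids, order four is already difficult. Jowett~\cite{Jow} obtained lists of unavoidable minors for $4$-connected binary matroids under additional structural hypotheses. Brettell, Jowett, Oxley, Semple, and Whittle~\cite{BJOSW25} introduced the \emph{breadth} of a tangle as a first step towards the unavoidable minors of $4$-connected matroids. They proved that a tangle of order at least four can be moved to a weakly $4$-connected minor without loss of breadth. Brettell, Carmesin, Huynh, Kroeker, Lehner, and Whittle~\cite{BCHKLW26} obtained an internally $4$-connected minor at the cost of some breadth, and Li and Chen~\cite{LC26} proved the connectivity bounds conjectured in~\cite{BJOSW25} for all orders. These theorems improve the connectivity of the minor but do not describe its shape. Which minors does a tangle of large breadth force?

We need two definitions to state the answer. Write $\lambda_M(A)=r_M(A)+r_M(E(M)\sm A)-r(M)$. A matroid $M$ is \emph{$(k,c)$-connected} if
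\[
 \lambda_M(A)\le k-2
 \quad\Longrightarrow\quad
 \min\{|A|,|E(M)\sm A|\}\le c.
\]
A \emph{flower of connectivity $t$} in $M$ is a partition $(P_1,\ldots,P_n)$ of $E(M)$ into nonempty sets, called \emph{petals}, such that
\[
 \lambda_M(P_i\cup P_{i+1}\cup\cdots\cup P_j)=t
 \qquad(1\le i\le j<n).
\]
By symmetry, every nonempty proper union of cyclically consecutive petals then has connectivity $t$. These are the $(t+1)$-flowers of~\cite{OSW04,AO08}.

Our main theorem holds for all matroids and all orders.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there is an integer $c$ such that, for every $n\ge3$, there is an integer $m$ with the following property. If $\cT$ is a tangle of order $k$ and breadth at least $m$ in a finite matroid $M$, then $M$ has a minor $N$ such that
\begin{enumerate}
\item $N$ has a flower with $n$ petals, each of size at most $c$, whose connectivity $t$ satisfies $k-1\le t\le2k-4$;
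\item $N$ is $(k,c)$-connected;
\item $|A\cap E(N)|\le c$ for every $A\in\cT$.
\end{enumerate}
If $M$ has no $U_{2,q+2}$- or $U_{q,q+2}$-minor, then we may take $t=k-1$, with $m$ depending also on $q$.
\end{theorem}

Conversely, if $n$ is large, then a matroid satisfying (i) and (ii) has a tangle of order $k$ and large breadth (Lemma~\ref{lem:converse}), and (iii) says that this tangle induces $\cT$. Thus these flowers characterize large breadth. The theorem does not list the possible petals, and we have not tried to optimize $c$ or to estimate $m$.

In the unavoidable graphs of Geelen and Joeris, the repeated pieces are separated from one another with the least possible order. One might therefore expect that $t=k-1$ can always be achieved. This is false for every $k\ge4$.

\begin{theorem}\label{thm:sharp}
For every $k\ge3$ there are matroids $M_1,M_2,\ldots$, representable over the rationals, that have tangles of order $k$ and unbounded breadth and satisfy the following. For every $c$ there is an $n$ such that, in every $(k,c)$-connected minor of any $M_i$, every flower with at least $n$ petals, all of size at most $c$, has connectivity at least $2k-4$.
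\end{theorem}

The main difficulty is that $M$ may have very large branch-width. Geelen, Gerards, and Whittle~\cite{GGW07} proved a grid theorem for matroids over a finite field, and Johnson, Robertson, and Seymour conjectured a version for arbitrary matroids; see~\cite{Gee08}. We use neither. Instead, we show directly that some minor has a long nested sequence of separations of bounded order along which a $k$-connected set is spread. The key step shows that, in the absence of such sequences, a small minor can be kept while a part of large branch-width is almost completely detached from it. We then choose a basis that makes the sequence triangular and extract a flower from it. Throughout, sizes are controlled by the reduction of titanic sets due to Li and Chen~\cite{LC26}.

Section~\ref{sec:preliminaries} collects the tools. Section~\ref{sec:chains} finds the nested separations, and Section~\ref{sec:strings} converts them into strings of connected sets and lowers their connectivity. Section~\ref{sec:flowers} proves Theorems~\ref{thm:main} and~\ref{thm:sharp}.

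\section{Preliminaries}
\label{sec:preliminaries}

All matroids are finite, and we follow the terminology of~\cite{Oxley11}. An integer $k\ge3$ is fixed throughout. A \emph{minor-closed} class is closed under minors and isomorphism. We write $[a,b]=\{a,\ldots,b\}$ and $[n]=[1,n]$. For a family $(X_i)$ we put $X_I=\bigcup_{i\in I}X_i$, and $I<J$ means that $i<j$ for all $i\in I$ and $j\in J$.

The function $\lambda_M$ is symmetric and submodular, and $\lambda_N(A\cap E(N))\le\lambda_M(A)$ for every minor $N$ of $M$. For disjoint $X,Y\subseteq E(M)$, put
\[
 \kappa_M(X,Y)=\min\{\lambda_M(A):X\subseteq A\subseteq E(M)\sm Y\}.
\]
This quantity does not increase in minors containing $X\cup Y$. By Tutte's linking theorem~\cite{Tutte65}, $M$ has a minor $N$ on $X\cup Y$ with $\lambda_N(X)=\kappa_M(X,Y)$.

A \emph{tangle of order $k$} in $M$ is a collection $\cT$ of sets $A$ with $\lambda_M(A)\le k-2$ such that $\cT$ contains $A$ or $E(M)\sm A$ whenever $\lambda_M(A)\le k-2$, no three members of $\cT$ cover $E(M)$, and no member is the complement of a single element. The \emph{tangle matroid} $M_{\cT}$ has rank $k-1$ and rank function
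\[
 X\longmapsto\min\bigl(\{k-1\}\cup\{\lambda_M(A):X\subseteq A\in\cT\}\bigr).
\]
The \emph{breadth} of $\cT$ is the largest size of a spanning uniform restriction of $M_{\cT}$. A set $Z$ is \emph{$k$-connected} in $M$ if
\[
 \lambda_M(A)\ge\min\{|A\cap Z|,|Z\sm A|,k-1\}
 \qquad(A\subseteq E(M)).
\]
Subsets of $k$-connected sets are $k$-connected, and a set that is $k$-connected in a minor of $M$ is $k$-connected in $M$.

A \emph{branch-decomposition} of $M$ is a cubic tree whose leaves are the elements of $M$. Each edge displays a partition $(A,E(M)\sm A)$ and has width $\lambda_M(A)+1$. The \emph{branch-width} $\bw(M)$ is the least possible maximum width. It does not increase in minors.

Parts (i) and (ii) of the next lemma are in~\cite[Section~3]{BJOSW25}. For (iii), recall that the maximum order of a tangle equals the branch-width~\cite{RS91,GGRW06}, and apply (i), for a tangle of order $\theta+1$, to a basis of the tangle matroid.

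\begin{lemma}\label{lem:known}
Let $M$ be a matroid.
\begin{enumerate}
\item If $\cT$ is a tangle of order $k$ and $M_{\cT}|Z$ is a spanning uniform restriction, then $Z$ is $k$-connected, and $|A\cap Z|\le k-2$ for all $A\in\cT$.
\item If $Z$ is $k$-connected and $|Z|\ge3k-5$, then the sets $A$ with $\lambda_M(A)\le k-2$ and $|A\cap Z|\le k-2$ form a tangle $\cT_Z$ of order $k$, and $M_{\cT_Z}|Z\cong U_{k-1,|Z|}$.
\item If $\bw(M)>\theta\ge k$, then $M$ has a $(k+1)$-connected set of size $\theta$.
\end{enumerate}
\end{lemma}

The following greedy covering argument is standard; compare~\cite{GK09}.

\begin{lemma}\label{lem:greedy}
Let $\cT$ be a tangle of order $k$ in $M$, let $M_{\cT}|Z_0$ be a spanning uniform restriction, and let $Y\subseteq E(M)$. There is a set $Z$ with $Z_0\subseteq Z\subseteq Z_0\cup Y$ such that $M_{\cT}|Z$ is uniform and $Y$ is covered by at most $|Z|^{k-2}$ members of $\cT$.
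\end{lemma}

\begin{proof}
Choose $Z$ maximal with $Z_0\subseteq Z\subseteq Z_0\cup Y$ and $M_{\cT}|Z$ uniform. Every element of $Y$ lies in the closure, in $M_{\cT}$, of some $k-2$ elements of $Z$. Each such closure is nonspanning, so it is contained in a member of $\cT$.
\end{proof}

\begin{lemma}\label{lem:converse}
If $M$ is $(k,c)$-connected and $|E(M)|>3c\ge3$, then the sets $A$ with $\lambda_M(A)\le k-2$ and $|A|\le c$ form a tangle of order $k$ and breadth at least $(|E(M)|/c)^{1/(k-2)}$.
\end{lemma}

\begin{proof}
The tangle axioms are immediate. Apply Lemma~\ref{lem:greedy} with $Y=E(M)$ and with $Z_0$ a basis of the tangle matroid.
\end{proof}

A set $H$ is \emph{titanic} if, whenever $H$ is partitioned into three possibly empty parts, some part has connectivity at least $\lambda_M(H)$. We use two results of Li and Chen~\cite[Proposition~3.6 and Lemma~4.1]{LC26}.

\begin{lemma}\label{lem:LC}
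There is a sequence $(a_t)_{t\ge0}$, with $a_0=0$ and $a_t\ge3a_{t-1}$, for which the following hold. Let $H\subseteq E(M)$ and $t=\lambda_M(H)$. For a minor $N$ containing $E(M)\sm H$, put $H'=H\cap E(N)$.
\begin{enumerate}
\item If $H$ is titanic, then $N$ can be chosen so that $H'$ is titanic in $N$, $\lambda_N(H')=t$, and $|H'|\le a_t$.
\item If $\lambda_N(H')=t$, then $\lambda_N(S)=\lambda_M(S)$ and $\lambda_N(S\cup H')=\lambda_M(S\cup H)$ for all $S\subseteq E(M)\sm H$.
\end{enumerate}
\end{lemma}

For $K\subseteq E(M)$, a \emph{$K$-reduction} of $M$ is a minor $N$ that is minimal subject to containing $K$ and satisfying $\kappa_N(X,Y)=\kappa_M(X,Y)$ for all disjoint $X,Y\subseteq K$. Put
\[
 s=k-2+a_{2k-4}.
\]
The next proof follows that of~\cite[Proposition~5.1]{LC26}.

\begin{lemma}\label{lem:reduction}
Let $N$ be a $K$-reduction of $M$.
\begin{enumerate}
\item If $\lambda_N(S)\le t$ and $|S\cap K|\le j$, then $|S|\le j+a_{t+j}$. In particular, $|E(N)|\le|K|+a_{|K|}$.
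\item If $\lambda_N(S)\le k-2$ and $|S\cap K|\le k-2$, then $|S|\le s$. If $K$ is $k$-connected in $M$, then $K$ is $k$-connected in $N$, and $N$ is $(k,s)$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction on $t$ that $|H|\le a_t$ whenever $H\subseteq E(N)\sm K$ and $\lambda_N(H)=t$. If $H$ is not titanic, it is a union of three sets of smaller connectivity, and $|H|\le3a_{t-1}\le a_t$.

Suppose that $H$ is titanic, and let $N'$ be the minor of $N$ given by Lemma~\ref{lem:LC}(i). Let $X,Y\subseteq K$ be disjoint, and let $S$ attain $\kappa_{N'}(X,Y)$. As $H'$ is titanic, we may assume, after interchanging the two sides, that $\lambda_{N'}(S\cap H')\ge t$. Submodularity and Lemma~\ref{lem:LC}(ii) give
\[
 \lambda_{N'}(S)\ge\lambda_{N'}(S\cup H')=\lambda_N(S\cup H)\ge\kappa_N(X,Y).
\]
Hence $N'=N$ by minimality, and $|H|\le a_t$.

Part (i) follows by taking $H=S\sm K$. Part (ii) follows from (i) and the inequality $\lambda_N(S)\ge\kappa_M(S\cap K,K\sm S)$.
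\end{proof}

We next recall how a basis allows an arbitrary matroid to be treated like a matrix; see~\cite{GGK00}. Fix a basis $B$ of $M$ and write $E=E(M)$. Elements of $B$ are \emph{rows}, and the other elements are \emph{columns}. For $X\subseteq E$, let $M[X]$ be obtained by contracting the rows outside $X$ and deleting the columns outside $X$; we give it the basis $B\cap X$. Every minor of $M$, with any of its bases, has this form for a suitable $B$. For $X,Y\subseteq E$, put
\[
 \rho(X,Y)=r_M\bigl((B\sm X)\cup(Y\sm B)\bigr)-|B\sm X|,
 \qquad
 \lambda(X,Y)=\rho(X,Y)+\rho(Y,X).
\]
If $M$ is represented by $[I\,|\,D]$, then $\rho(X,Y)$ is the rank of the submatrix of $D$ formed by the rows in $X$ and the columns in $Y$. In general, $\rho(X,Y)$ is unchanged on passing to $M[W]$ with $X\cup Y\subseteq W$, and $\lambda(X,Y)=\lambda_{M[X\cup Y]}(X)$ if $X\cap Y=\varnothing$.

\begin{lemma}\label{lem:rank}
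The following hold.
\begin{enumerate}
\item For fixed $O$, the function $Y\mapsto\lambda(Y,O)$ is the rank function of a matroid on $E\sm O$. This matroid is the direct sum of a minor of $M$ on the columns and a minor of $M^*$ on the rows. In particular, $\rho$ and $\lambda$ are monotone and subadditive in each argument.
\item If $\rho(X_1,Y_2)=0$, then $\rho(X_1\cup X_2,Y_1\cup Y_2)\ge\rho(X_1,Y_1)+\rho(X_2,Y_2)$.
\item If $X'\subseteq X$ and $\rho(X',Y)=\rho(X,Y)$, then $\rho(X'\cup U,Y')=\rho(X\cup U,Y')$ for all $U$ and all $Y'\subseteq Y$. The same holds with the arguments of $\rho$ interchanged, and with $\lambda$ in place of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
On columns, $\rho(O,\cdot)$ is the rank function of $M/(B\sm O)$. Passing to $M^*$ with basis $E\sm B$ interchanges the arguments of $\rho$. This proves (i). Submodularity of $r_M$ gives
\[
 \rho(X,Y)+\rho(X',Y')\ge\rho(X\cup X',Y\cap Y')+\rho(X\cap X',Y\cup Y').
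\]
For (ii), apply this to $(X_1\cup X_2,Y_1\cup Y_2)$ and $(X_1,Y_2)$. In (iii), it gives $\rho(X',Y')=\rho(X,Y')$, so $X'$ spans $X$ in the matroid with rank function $\rho(\cdot,Y')$.
\end{proof}

The \emph{fundamental graph} joins a row $x$ to a column $y$ when $\rho(\{x\},\{y\})=1$. Thus $\lambda(X,Y)=0$ exactly when no edge joins $X$ to $Y$. The \emph{components} of a set are the vertex sets of the components of the subgraph it induces, and a set is \emph{connected} if it has exactly one component. A partition $(S,T)$ \emph{splits} a set that meets both $S$ and $T$.

\begin{lemma}\label{lem:split}
Let $X_1,\ldots,X_n$ be disjoint connected sets with $\rho(X_i,X_j)=0$ for $i<j$. A partition $(S,T)$ of $E$ splits at most $\lambda_M(S)$ of these sets.
\end{lemma}

\begin{proof}
Repeated use of Lemma~\ref{lem:rank}(ii), for both $\rho(S,T)$ and $\rho(T,S)$, gives $\lambda(S,T)\ge\sum_i\lambda(S\cap X_i,T\cap X_i)$. Each split set contributes at least one.
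\end{proof}

\begin{lemma}\label{lem:glue}
If $(X_1,\ldots,X_n)$ is a partition of $E$, $\theta\ge1$, and $\bw(M[X_i])\le\theta$ for all $i$, then $\bw(M)\le\theta+\sum_{i<j}\lambda(X_i,X_j)$.
\end{lemma}

\begin{proof}
Join optimal branch-decompositions of the matroids $M[X_i]$ into one tree. Each edge displays a union of parts, or a set $Y\subseteq X_i$ displayed in the $i$th decomposition. Now use subadditivity of $\lambda$.
\end{proof}

\begin{lemma}\label{lem:ramsey}
Let $r$ and $n>r$ be integers. Every sufficiently long family of subsets $Y_i$ of a matroid of rank at most $r$ has a subfamily $(Y_i)_{i\in J}$, with $|J|=n$, in which any $\mu$ members span $Y_J$, where $\mu$ is the rank of $Y_J$. If the $Y_i$ are distinct singletons, then the restriction to $Y_J$ is $U_{\mu,n}$.
\end{lemma}

\begin{proof}
By Ramsey's theorem, choose $J$ so that the rank of $Y_I$ is a function $f(|I|)$ for all $I\subseteq J$ with $|I|\le r+1$. Let $j$ be least with $f(j+1)=f(j)$. Any $j$ members span every other member, and $j\le f(j)=\mu$. Both assertions follow.
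\end{proof}

\section{Chains of separations}
\label{sec:chains}

\begin{definition}
A \emph{$(k,w)$-chain of length $n$} in $M$ is a tuple $(A_0,\ldots,A_n;Z)$ such that $A_0\subseteq\cdots\subseteq A_n\subseteq E(M)$, $\lambda_M(A_i)\le w$ for all $i$, and $Z$ is a $k$-connected set that meets $A_i\sm A_{i-1}$ for every $i\in[n]$. A minor-closed class is \emph{short} if, for every $w$, there is a bound on the lengths of the $(k,w)$-chains in its members.
\end{definition}

This section proves the following theorem.

\begin{theorem}\label{thm:chains}
In a short class, the sizes of the $k$-connected sets are bounded.
\end{theorem}

We begin with the members of bounded branch-width.

\begin{lemma}\label{lem:bounded-width}
Let $\cM$ be short. For every $\theta$, the sizes of the $k$-connected sets in the members of $\cM$ of branch-width at most $\theta$ are bounded.
\end{lemma}

\begin{proof}
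Let $Z$ be a $k$-connected set in such a member. Root an optimal branch-decomposition at a new vertex subdividing an edge. Descend from the root, always to a child that has at least half of the current elements of $Z$ below it. The sets of leaves below the vertices visited are nested and have connectivity less than $\theta$. Their intersections with $Z$ shrink at least $\log_2|Z|$ times. This gives a $(k,\theta)$-chain of length at least $\log_2|Z|$.
\end{proof}

The next proposition is the key step. It is in the spirit of the Erd\H os--P\'osa arguments for graphs of bounded tree-width in~\cite{RS86}. Put $p=k+s$. It is important that the bound $2p^2$ does not depend on $g$ or $\theta$.

\begin{proposition}\label{prop:detach}
Let $\cM$ be short. For all $g\ge3k$ and $\theta\ge1$ there is an integer $\Theta$ with the following property. Let $M\in\cM$ have a fixed basis and satisfy $\bw(M)>\Theta$. Let $Z$ be a $k$-connected set of size $g$, and suppose that $M[G]$ is a $Z$-reduction of $M$. Then there is a set $X\subseteq E(M)\sm G$ such that
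\[
 \lambda(X,G)\le2p^2\qquad\text{and}\qquad\bw(M[X])>\theta.
\]
\end{proposition}

\begin{proof}
In this proof, \emph{bounded} means bounded in terms of $\cM$, $k$, $g$, and $\theta$. By Lemma~\ref{lem:reduction}, $|G|$ is bounded. Let $L$ be the matroid on $E(M)\sm G$ with rank function $\sigma(X)=\lambda(X,G)$. Call a partition of a subset of $E(L)$ \emph{good} if every part $Y$ has $\sigma(Y)\le p$ and $\lambda(Y,Y')\le k-2$ for any two distinct parts.

We first show that every $X\subseteq E(L)$ with $\bw(M[X])\le\theta$ has a good partition into a bounded number of parts. The matroid $N=M[G\cup X]$ has bounded branch-width by Lemma~\ref{lem:glue}, and $Z$ is $k$-connected in $N$. By Lemmas~\ref{lem:known}, \ref{lem:greedy}, and~\ref{lem:bounded-width}, $X$ is covered by a bounded number of members $U_1,U_2,\ldots$ of the tangle $\cT_Z$ of $N$. Lemma~\ref{lem:reduction}(ii), applied in $M[G]$, gives $|U_i\cap G|\le s$. Therefore
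\[
 \sigma(U_i\cap X)\le\lambda(U_i\cap X,G\sm U_i)+|U_i\cap G|\le k-2+s\le p.
\]
Let $Y_i=(U_i\cap X)\sm U_{[i-1]}$. If $i<j$, then $U_i$ contains $Y_i$ and avoids $Y_j$, so $\lambda(Y_i,Y_j)\le k-2$. Thus the nonempty sets $Y_i$ form the required partition.

If $X$ is the set of all rows in $E(L)$, or the set of all columns in $E(L)$, then $\bw(M[X])\le1$. Hence $E(L)$ has a partition $\cP$ into a bounded number of classes, each of rank at most $p$ in $L$. Let $\cF$ be the collection of flats of $L$ that are spanned by a union of at most $2p$ classes of $\cP$. Then $|\cF|$ is bounded, and $\sigma(F)\le2p^2$ for every $F\in\cF$. Moreover, every set of rank at most $2p$ in $L$ is contained in a member of $\cF$, since a basis of the set meets at most $2p$ classes.

If $\bw(M[F])>\theta$ for some $F\in\cF$, we take $X=F$. Suppose not; we show that $\bw(M)$ is bounded. Each $F\in\cF$ has a good partition $\cP_F$ into a bounded number of parts. Call the parts of the common refinement of $\cP$ and all the partitions $\cP_F\cup\{E(L)\sm F\}$ \emph{cells}. The number of cells is bounded, and each cell has rank at most $p$. Let $\Gamma$ be the graph on the cells in which $C$ and $C'$ are adjacent when $\lambda(C,C')\ge k-1$.

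We claim that the union of the cells in any component of $\Gamma$ has rank at most $p$. Otherwise, grow a connected subgraph of $\Gamma$ one cell at a time until the union $Y$ of its cells first satisfies $\sigma(Y)>p$. Then $\sigma(Y)\le2p$, so $Y\subseteq F$ for some $F\in\cF$. Since $\cP_F$ is good, adjacent cells contained in $F$ lie in the same part of $\cP_F$. Hence $Y$ lies in one part of $\cP_F$, and $\sigma(Y)\le p$. This contradiction proves the claim.

It follows that the union $X$ of the cells in a component of $\Gamma$ lies in a member of $\cF$, and so $\bw(M[X])\le\theta$. If $X$ and $X'$ come from different components, then $\lambda(X,X')$ is at most $k-2$ times the square of the number of cells. Lemma~\ref{lem:glue}, applied to these sets together with $G$, shows that $\bw(M)$ is bounded. Take $\Theta$ to be this bound.
\end{proof}

We shall reconnect $X$ to $G$ by the following form of the blocking-sequence argument of~\cite{GGK00}.

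\begin{lemma}\label{lem:relink}
Let $M$ have a fixed basis, and let $U$ and $U'$ be disjoint subsets of a set $Y\subseteq E(M)$ with $\kappa_M(U,U')\ge t$. There is a set $S\subseteq E(M)\sm U'$ such that $N=M[Y\cup S]$ satisfies $\kappa_N(U,U')\ge t$ and $\lambda_N(S)\le t$.
\end{lemma}

\begin{proof}
Choose a minimal $D\subseteq E(M)\sm Y$ such that $N=M[Y\cup D]$ satisfies $\kappa_N(U,U')\ge t$. If $D=\varnothing$, take $S=\varnothing$. Otherwise, for each $e\in D$, minimality gives a partition $(S_e,T_e)$ of $E(N)\sm\{e\}$ with $U\subseteq S_e$, $U'\subseteq T_e$, and $\lambda(S_e,T_e)<t$. Thus $\lambda_N(S_e\cup\{e\})\le t$. Since $\kappa_N(U,U')\ge t$, submodularity shows that the sets of connectivity at most $t$ that contain $U$ and avoid $U'$ are closed under unions. Take $S=\bigcup_{e\in D}(S_e\cup\{e\})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
Suppose that $\cM$ is short and that its members have arbitrarily large $k$-connected sets. Put
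\[
 \ell=\binom{2k}{k}^2,\qquad w=2p^2+\ell(k-1).
\]
We prove by induction on $n$ that, for every $m$, some member of $\cM$ has a $(k,w)$-chain $(A_0,\ldots,A_n;Z)$ with $|Z\sm A_n|\ge m$. This contradicts shortness. For $n=0$, take $A_0=\varnothing$.

Assume the statement for $n$, and let $m$ be given. Put $g=n+3k$, and choose $\theta$ with
\begin{equation}\label{eq:theta}
 \theta>s+2k\qquad\text{and}\qquad\theta-\ell k>(k-2)(g+m)^{k-2}.
\end{equation}
Take $M\in\cM$ with a $(k,w)$-chain $(A_0,\ldots,A_n;Z)$ in which $|Z\sm A_n|$ is sufficiently large. By discarding elements of $Z$, assume that $|Z\cap A_n|=n$. Replace $M$ by a $Z$-reduction, and intersect each $A_i$ with its ground set. By Lemma~\ref{lem:reduction}, we still have a chain, $M$ is $(k,s)$-connected, and $|A_n|\le n+a_{w+n}$. By Lemma~\ref{lem:bounded-width}, we may assume that $\bw(M)$ is as large as we wish.

Let $Z_0$ consist of $Z\cap A_n$ and $3k$ further elements of $Z$. Choose a basis of $M$ and a set $G$ such that $M[G]$ is a $Z_0$-reduction of $M$. Proposition~\ref{prop:detach} gives a set $X$ disjoint from $G$ with $\lambda(X,G)\le2p^2$ and with $\bw(M[X])$ as large as we wish. Since $|A_n|$ is bounded, Lemma~\ref{lem:glue} allows us to remove $A_n$ from $X$. Thus we may assume that
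\[
 X\cap(G\cup A_n)=\varnothing,\qquad\lambda(X,G)\le2p^2,\qquad\bw(M[X])>\theta.
\]
Let $Z'$ be a $(k+1)$-connected set of size $\theta$ in $M[X]$.

Choose $V\subseteq Z_0$ and $V'\subseteq Z'$ with $|V|=|V'|=2k$. Let $U\subseteq V$ and $U'\subseteq V'$ have size $k$. We claim that $\kappa_M(U,U')\ge k-1$. Otherwise, some set $A$ with $\lambda_M(A)\le k-2$ contains $U$ and avoids $U'$. Then $A$ contains all but at most $k-2$ elements of $Z$, and its complement contains all but at most $k-2$ elements of $Z'$. Both sets have more than $s$ elements, contrary to the $(k,s)$-connectivity of $M$.

Apply Lemma~\ref{lem:relink}, with $Y=G\cup X$ and $t=k-1$, to each of the $\ell$ pairs $(U,U')$. Let $S_1,\ldots,S_\ell$ be the resulting sets, and put
\[
 A_{n+1}=G\cup S_{[\ell]},\qquad X'=X\sm S_{[\ell]},\qquad N=M[A_{n+1}\cup X'].
\]
Then $\kappa_N(U,U')\ge k-1$ for all the pairs. Since $X'\subseteq Y\sm S_j$ for every $j$, we have
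\[
 \lambda_N(A_{n+1})\le\lambda(G,X')+\sum_{j=1}^{\ell}\lambda(S_j,X')\le w.
\]
Also, $A_n\cap E(N)\subseteq A_{n+1}$, and $A_{n+1}\sm A_n$ meets $Z_0$. In $M[Y\cup S_j]$, the set $S_j$ has connectivity at most $k-1$ and avoids $k$ elements of the $(k+1)$-connected set $Z'$. Hence $|S_j\cap Z'|\le k-1$, and so $|Z'\cap X'|\ge\theta-\ell k$.

Both $Z_0$ and $Z'$ are $k$-connected in $N$. Let $A$ belong to the tangle $\cT_{Z_0}$ of $N$. If $|A\cap Z'|>k-2$, then $|Z'\sm A|\le k-2$. In that case $A$ contains $k$ elements of $V'$ and avoids $k$ elements of $V$, which is impossible. Thus every member of $\cT_{Z_0}$ contains at most $k-2$ elements of $Z'$. Lemma~\ref{lem:greedy}, applied to $Z_0$ and $Z'\cap X'$, now gives a $k$-connected set $Z_1$ of $N$ with
\[
 Z_0\subseteq Z_1\subseteq Z_0\cup X'
 \qquad\text{and}\qquad
 \theta-\ell k\le(k-2)|Z_1|^{k-2}.
\]
By~\eqref{eq:theta}, $|Z_1\sm A_{n+1}|=|Z_1|-g\ge m$. Therefore
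\[
 (A_0\cap E(N),\ldots,A_n\cap E(N),A_{n+1};Z_1)
\]
is the required chain in $N$.
\end{proof}

\section{Strings in minors}
\label{sec:strings}

The following structure plays the role that necklaces play for graphs in~\cite{GJ16}, from which we borrow the word \emph{bead}.

\begin{definition}\label{def:string}
Let $M$ have a fixed basis, and let $X_1,\ldots,X_n$ be disjoint subsets of $E(M)$. Put $O=E(M)\sm X_{[n]}$, and write $\sigma(Y)=\lambda(Y,O)$ for $Y\subseteq X_{[n]}$. For $1\le h\le n/2$, the sequence $(X_1,\ldots,X_n)$ is an \emph{$h$-string} of \emph{length} $n$ and \emph{rank} $\mu=\sigma(X_{[n]})$ if the following hold.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item Each $X_i$ is connected, and $\rho(X_i,X_j)=0$ for $i<j$.
\item $\lambda(Y,E(M)\sm X_{[a,b]})=\sigma(Y)$ whenever $Y\subseteq X_{[a,b]}$.
\item $\sigma(X_I)=\mu$ whenever $|I|\ge h$.
\item $\lambda(S\cup X_I,(O\sm S)\cup X_J)\ge k-1$ whenever $S\subseteq O$, $I<J$, and $|I|=|J|=h$.
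\end{enumerate}
The sets $X_i$ are the \emph{beads}.
\end{definition}

If $|I|\ge2h$, then $(X_i)_{i\in I}$ is an $h$-string of the same rank in $M[O\cup X_I]$. Taking $S=\varnothing$ in (S4) and using (S2) shows that $\mu\ge k-1$.

\begin{lemma}\label{lem:few-beads}
Let $M$ have an $h$-string, and let $(S,T)$ be a partition of $E(M)$ with $\lambda_M(S)\le k-2$. Then $S$ or $T$ meets fewer than $2h+k$ beads.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split}, at most $k-2$ beads are split. Suppose that each side contains $2h-1$ beads. We may assume that the $h$th bead contained in $S$ precedes the $h$th bead contained in $T$. Then the first $h$ beads in $S$ precede $h$ beads in $T$, contrary to (S4).
\end{proof}

\begin{proposition}\label{prop:string}
Let $\cM$ be a minor-closed class whose members have arbitrarily long $(k,w)$-chains, and put $h=2w+k$. Then members of $\cM$ have arbitrarily long $h$-strings of rank at most $2w$.
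\end{proposition}

\begin{proof}
Fix $n\ge2h$, and take a sufficiently long $(k,w)$-chain in some $M\in\cM$. Write $E=E(M)$. By Ramsey's theorem, we may pass to a subsequence in which $\kappa_M(A_i,E\sm A_j)$ has the same value $v\le w$ for all $i<j$. For each $j$, choose a set of connectivity $v$ between $A_{2j}$ and $A_{2j+1}$. These sets form a chain. After renaming, we have a long chain $(A_0,\ldots,A_m;Z)$ with
\[
 \lambda_M(A_i)=v=\kappa_M(A_0,E\sm A_m)\qquad(0\le i\le m).
\]
Put $A=A_0$, $A'=E\sm A_m$, and $P_i=A_i\sm A_{i-1}$, and choose $z_i\in Z\cap P_i$.

By Tutte's linking theorem, $M$ has a minor on $A\cup A'$ in which $A$ has connectivity $v$. Choose a basis of this minor that contains a basis of $A'$, and extend it to a basis of $M$ for which the minor is $M[A\cup A']$. Then $\rho(A,A')=0$ and $\rho(A',A)=v$. Since $\lambda_M(A_i)=v$, monotonicity gives
\begin{equation}\label{eq:triangular}
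 \rho(E\sm A_i,A_i)=v\qquad\text{and}\qquad\rho(A_i,E\sm A_i)=0
\end{equation}
for every $i$. For $Y\subseteq P_{[m]}$, write $\sigma(Y)=\lambda(Y,A\cup A')$. If $Y\subseteq P_{[a,b]}$, then~\eqref{eq:triangular} and Lemma~\ref{lem:rank}(iii) give
\[
 \rho(Y,E\sm P_{[a,b]})=\rho(Y,A_{a-1})=\rho(Y,A),
 \qquad
 \rho(E\sm P_{[a,b]},Y)=\rho(E\sm A_b,Y)=\rho(A',Y).
\]
Consequently,
\begin{equation}\label{eq:ends}
 \lambda(Y,E\sm P_{[a,b]})=\sigma(Y)\le2w\qquad(Y\subseteq P_{[a,b]}).
\end{equation}

For $a<i<b$, let $C(a,i,b)$ be the component of $P_{[a,b]}$ that contains $z_i$. Colour each triple $a<i<b$ by $\sigma(C(a,i,b))$, and colour each quadruple $a<i<j<b$ according to whether $C(a,i,b)=C(a,j,b)$. By Ramsey's theorem, there is a long sequence $j_1<\cdots<j_r$ on which both colourings are constant.

Suppose first that the components in the second colouring are always distinct. Then the sets $C(j_1,j_i,j_r)$, for $1<i<r$, are distinct components of $P_{[j_1,j_r]}$. By Lemma~\ref{lem:ramsey}, we may choose $n$ of them, say $X_1,\ldots,X_n$, so that $\sigma(X_I)=\sigma(X_{[n]})$ whenever $|I|\ge2w$. Put $Q_i=X_i$.

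Suppose instead that the components are always equal. Assume that $r=3n$, and put
\[
 X=C(j_1,j_2,j_r),\qquad X_i=C(j_{3i-2},j_{3i-1},j_{3i})\quad(i\in[n]).
\]
Then $X_i\subseteq X$ and $\sigma(X_i)=\sigma(X)$. Partition $[j_1,j_r]$ into consecutive intervals $I_1,\ldots,I_n$ with $[j_{3i-2},j_{3i}]\subseteq I_i$, and put $Q_i=X\cap P_{I_i}$.

In both cases, the sets $X_i\subseteq Q_i$ satisfy (S1) and meet $Z$, and $\sigma(X_I)=\sigma(Q_{[n]})$ whenever $|I|\ge h$. Moreover, each $Q_{[a,b]}$ is a union of components of $P_I$ for some interval $I$. Hence~\eqref{eq:ends} gives
\begin{equation}\label{eq:Q}
 \lambda(Y,E\sm Q_{[a,b]})=\sigma(Y)\qquad(Y\subseteq Q_{[a,b]}).
\end{equation}
Put $O=E\sm Q_{[n]}$. Then $\lambda(Y,O)=\sigma(Y)$ for $Y\subseteq Q_{[n]}$, and (S1)--(S3) hold in $M[O\cup X_{[n]}]$.

To prove (S4), let $S$, $I$, and $J$ be as in that condition. Put $Q=Q_{[1,\max I]}$ and $Q'=Q_{[n]}\sm Q$. By~\eqref{eq:Q}, we have $\lambda(X_I,E\sm Q)=\lambda(Q,E\sm Q)$ and $\lambda(X_J,E\sm Q')=\lambda(Q',E\sm Q')$. Two applications of Lemma~\ref{lem:rank}(iii) give
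\[
 \lambda(S\cup X_I,(O\sm S)\cup X_J)
 =\lambda(S\cup Q,(O\sm S)\cup Q')
 =\lambda_M(S\cup Q).
\]
This is at least $k-1$, because both $Q$ and $Q'$ contain at least $h$ elements of $Z$.
\end{proof}

The rank of this string is bounded only in terms of $w$. To lower it, we shrink the beads in the middle and keep some beads at both ends intact.

\begin{lemma}\label{lem:thin}
Let $(X_1,\ldots,X_m)$ be an $h$-string in $M$, and put $b=3h+k$. Let $b<i_1<\cdots<i_n\le m-b$, and let $Y_j\subseteq X_{i_j}$ be connected for each $j\in[n]$. Suppose that $1\le h'\le n/2$ and that $\sigma(Y_I)=\mu'\ge k-1$ whenever $|I|\ge h'$. Then $(Y_1,\ldots,Y_n)$ is an $h'$-string of rank $\mu'$ in a minor of $M$.
\end{lemma}

\begin{proof}
Let $O'$ be the union of $O$, the first $b$ beads, and the last $b$ beads. We work in $M[O'\cup Y_{[n]}]$. By (S2), $\lambda(Y,O')=\sigma(Y)$ for $Y\subseteq Y_{[n]}$, and (S1)--(S3) are inherited.

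Suppose that (S4) fails. Then there are $I<J$, both of size $h'$, and a partition $(S,T)$ of $O'\cup Y_I\cup Y_J$ with $\lambda(S,T)\le k-2$ that has $Y_I$ on one side and $Y_J$ on the other. The $2b$ outer beads form an $h$-string in $M[O']$. By Lemma~\ref{lem:few-beads}, we may assume that $S$ meets fewer than $2h+k$ of them. Hence $T$ contains a union $L$ of $h$ of the first $b$ beads and a union $R$ of $h$ of the last $b$ beads.

Let $Y$ be whichever of $Y_I$ and $Y_J$ lies in $S$, and put $S_0=S\cap O$ and $T_0=T\cap O$. Since $\rho(Y,R)=\rho(L,Y)=0$, Lemma~\ref{lem:rank}(ii) gives
\[
 \rho(S,T)\ge\rho(Y,T_0)+\rho(S_0,R),
 \qquad
 \rho(T,S)\ge\rho(L,S_0)+\rho(T_0,Y).
\]
By (S3) and Lemma~\ref{lem:rank}(iii),
\[
 \rho(S_0,R)=\rho(S_0,X_{[m]})\ge\rho(S_0,Y),
 \qquad
 \rho(L,S_0)=\rho(X_{[m]},S_0)\ge\rho(Y,S_0).
\]
Adding these inequalities, we obtain
\[
 \lambda(S,T)\ge\lambda(Y,T_0)+\lambda(Y,S_0)\ge\sigma(Y)\ge k-1,
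\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:low-rank}
Let $\cM$ be a minor-closed class whose members have arbitrarily long $h$-strings of rank at most $r$, for some fixed $h$ and $r$. Let $d\in[k-2]$, and suppose that, for some $u>d$, neither $U_{d+1,u}$ nor its dual belongs to $\cM$. Then members of $\cM$ have arbitrarily long $\mu$-strings of rank $\mu$, for some $\mu$ with $k-1\le\mu\le k-2+d$.
\end{proposition}

\begin{proof}
Take a long $h$-string of rank at most $r$ in some $M\in\cM$, and let $L$ be the matroid with rank function $\sigma$. Set aside the first $3h+k$ beads and the last $3h+k$ beads. Order each remaining bead $X_i$ so that every initial segment is connected. Let $e_{i,1},e_{i,2},\ldots$ be the elements at which the rank in $L$ of the initial segment increases, and let $Y_{i,j}$ be the initial segment that ends with $e_{i,j}$.

Pass to a long subfamily, indexed by $J$, in which the number $r'\le r$ of these elements is constant, and in which, for each $j$, the elements $e_{i,j}$ are all rows or all columns. We may also assume that the conclusion of Lemma~\ref{lem:ramsey} holds for each of the families $(Y_{i,j})_{i\in J}$ and $(\{e_{i,j}\})_{i\in J}$. Put
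\[
 \mu_j=\sigma\Bigl(\bigcup_{i\in J}Y_{i,j}\Bigr),
 \qquad
 \nu_j=\sigma(\{e_{i,j}:i\in J\}),
 \qquad\mu_0=0.
\]
Since $e_{i,1},\ldots,e_{i,j}$ span $Y_{i,j}$ in $L$, we have $\mu_j\le\mu_{j-1}+\nu_j$. By (S3), $\mu_{r'}$ is the rank of the string, so $\mu_{r'}\ge k-1$.

By Lemma~\ref{lem:rank}(i), $M$ or $M^*$ has a $U_{\nu_j,|J|}$-minor. As $\nu_j\le r$ and we may take $|J|\ge u+r$, it follows that $\nu_j\le d$ for every $j$. Let $j$ be least with $\mu_j\ge k-1$. Then $\mu_j\le k-2+d$. By Lemma~\ref{lem:thin}, the sets $Y_{i,j}$ with $i\in J$ form a $\mu_j$-string of rank $\mu_j$ in a minor of $M$. Some value of $\mu_j$ occurs for arbitrarily large $|J|$.
\end{proof}

\section{Unavoidable flowers}
\label{sec:flowers}

We prove Theorem~\ref{thm:main} with
\[
 c=10k^2+a_{11k^2}.
\]

\begin{proposition}\label{prop:flower}
Let $n\ge3$ and $\mu\le2k-4$. If $M$ has a $\mu$-string of rank $\mu$ and length $(n-1)\mu$, then $M$ has a $(k,c)$-connected minor with a flower of connectivity $\mu$ that has $n$ petals, each of size at most $c$.
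\end{proposition}

\begin{proof}
Let $X$ be the union of the beads. For each bead $X_i$, choose $K_i\subseteq X_i$ with $|K_i|\le\mu$ and $\sigma(K_i)=\sigma(X_i)$. Choose $K_0\subseteq O$ with $|K_0|=\lambda(X,K_0)=\mu$. Let $K$ be the union of $K_0$ and all the sets $K_i$, and let $N$ be a $K$-reduction of $M$. Divide the beads into $n-1$ groups of $\mu$ consecutive beads. Let $P_1,\ldots,P_{n-1}$ be the intersections of their unions with $E(N)$, and put $P_n=O\cap E(N)$.

Let $I$ be an interval of at least $\mu$ bead indices. By (S2) and (S3), $\lambda_M(X_I)=\mu$ and $\sigma(K_I)=\sigma(X)$. Lemma~\ref{lem:rank}(iii) gives $\lambda(K_I,K_0)=\mu$. Hence
\[
 \mu\le\kappa_M(K_I,K_0)=\kappa_N(K_I,K_0)\le\lambda_N(X_I\cap E(N))\le\mu.
\]
Thus $(P_1,\ldots,P_n)$ is a flower of connectivity $\mu$. Each petal contains at most $\mu^2$ elements of $K$, so it has at most $c$ elements by Lemma~\ref{lem:reduction}(i).

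Now suppose that $\lambda_N(S)\le k-2$. Then $\kappa_M(S\cap K,K\sm S)\le k-2$, so some $S'\subseteq E(M)$ satisfies $S'\cap K=S\cap K$ and $\lambda_M(S')\le k-2$. By Lemma~\ref{lem:few-beads}, after taking complements if necessary,
\[
 |S\cap K|\le\mu(2\mu+k)+\mu\le10k^2.
\]
Lemma~\ref{lem:reduction}(i) gives $|S|\le c$. Hence $N$ is $(k,c)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n$, and let $\cM$ be the class of matroids that have no minor satisfying (i) and (ii). This class is minor-closed. It contains neither $U_{k-1,n(k-1)}$ nor its dual, since these matroids satisfy (i) and (ii) with $t=k-1$ and petals of size $k-1$.

Suppose that $\cM$ is not short. By Proposition~\ref{prop:string}, and Proposition~\ref{prop:low-rank} with $d=k-2$, its members have arbitrarily long $\mu$-strings of rank $\mu$ for some $\mu\in[k-1,2k-4]$. Proposition~\ref{prop:flower} then contradicts the definition of $\cM$. Thus $\cM$ is short. By Theorem~\ref{thm:chains}, there is an $m$ such that no member of $\cM$ has a $k$-connected set of size at least $m$.

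Let $\cT$ be a tangle of order $k$ and breadth at least $m$ in $M$. Choose $Z$ with $|Z|\ge m$ such that $M_{\cT}|Z$ is a spanning uniform restriction, and let $M'$ be a $Z$-reduction of $M$. Then $Z$ is $k$-connected in $M'$, so $M'$ has a minor $N$ satisfying (i) and (ii). If $A\in\cT$, then $|A\cap Z|\le k-2$, and Lemma~\ref{lem:reduction}(ii) gives $|A\cap E(M')|\le s\le c$. This proves (iii).

For the last assertion, let $\cM$ instead consist of the matroids that have no $U_{2,q+2}$-minor, no $U_{q,q+2}$-minor, and no minor satisfying (i) and (ii) with $t=k-1$. Repeat the argument, using Proposition~\ref{prop:low-rank} with $d=1$.
\end{proof}

We next show that the bound $2k-4$ cannot be lowered. The examples are strips of width $k-2$ whose two ends are joined by a single link.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $d=k-2$. For $m\ge1$, put $r=md+2$, and let $M=M_m$ be represented over the rationals by $[I\,|\,D]$, where $D$ has rows $x_1,\ldots,x_r$, columns $y_1,\ldots,y_r$, and entries
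\[
 D(x_j,y_i)=
 \begin{cases}
 (i+j)^{d-1}&\text{if }i\le j,\\
 1&\text{if }j=1\text{ and }i=r,\\
 0&\text{otherwise.}
 \end{cases}
\]
By the binomial theorem and the Vandermonde determinant, the matrix $((i+j)^{d-1})_{i,j}$ has rank $d$ and all its $d\times d$ submatrices are nonsingular.

Order the ground set as $y_1,x_1,y_2,x_2,\ldots,y_r,x_r$. A \emph{block} is a set that avoids $y_1,x_1,y_r,x_r$, begins with a column, ends with a row, and has at least $d$ rows and $d$ columns. Blocks are connected. If a block $Y$ lies entirely before a block $Y'$, then
\begin{equation}\label{eq:blocks}
 \rho(Y,Y')=0\qquad\text{and}\qquad\rho(Y',Y)=d.
\end{equation}

We first show that $M$ is $(k,2d^2+4)$-connected. Lemma~\ref{lem:converse} then gives tangles of unbounded breadth. Partition the elements other than $y_1,x_1,y_r,x_r$ into $m$ consecutive blocks of size $2d$. Let $(S,T)$ be a partition of $E(M)$ with $\lambda_M(S)\le d$. By Lemma~\ref{lem:split}, it splits at most $d$ of these blocks. It suffices to show that one side contains none of them.

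Suppose that $Y\subseteq S$ and $Y'\subseteq T$ are blocks, with $Y$ before $Y'$. By~\eqref{eq:blocks}, $\rho(T,S)=d$ and $\rho(S,T)=0$. The second equality implies that $y_1\in S$, that $x_r\in T$, and that $x_1\in T$ or $y_r\in S$. If $x_1\in T$, then Lemma~\ref{lem:rank}(ii) gives
\[
 \rho(T,S)\ge\rho(\{x_1\},\{y_1\})+\rho(Y',Y)=d+1.
\]
If $y_r\in S$, it gives $\rho(T,S)\ge\rho(Y',Y)+\rho(\{x_r\},\{y_r\})=d+1$. Both are contradictions.

Now let $c$ be given; we may assume that $c\ge2d$. Let $N$ be a $(k,c)$-connected minor of $M$, and suppose that $N$ has a flower of connectivity less than $2d$ whose petals have size at most $c$. Assume that the number of petals is sufficiently large in terms of $k$ and $c$. Let $A$ and $A'$ be the shortest initial and final segments of $E(M)$ that contain $c+1$ elements of $N$, and put $W=E(N)\sm(A\cup A')$.

Let $e$ lie between $A$ and $A'$, and let $U$ and $V$ be the sets of elements before and after $e$. Inspection of $D$ gives
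\[
 \lambda(U,V)=\lambda_M(U)=\lambda_M(U\cup\{e\})=d+1.
\]
Since $e$ is neither a loop nor a coloop,
\[
 \lambda_{M/e}(U)+\lambda_{M\sm e}(U)=\lambda_M(U)+\lambda_M(U\cup\{e\})-1=2d+1.
\]
Thus deleting $e$ when it is a row, or contracting $e$ when it is a column, lowers the connectivity of $U$ to $d=k-2$. Both $U$ and $V$ contain more than $c$ elements of $N$, so neither operation is used in forming $N$. Hence $N$ is obtained from $M'=M[A\cup W\cup A']$ by removing elements of $A\cup A'$. The sets $A$ and $A'$ have connectivity at most $d+1$ in $M'$, and their intersections with $E(N)$ have connectivity at least $d+1$ in $N$. Two applications of Lemma~\ref{lem:LC}(ii) give
\begin{equation}\label{eq:middle}
 \lambda_N(S)=\lambda_{M'}(S)\qquad(S\subseteq W).
\end{equation}

In the order on $W$, call a maximal interval of rows, or of columns, a \emph{run}. Every run has connectivity at most $d$ in $M'$. By~\eqref{eq:middle}, it has at most $c$ elements. Starting with the first run of columns, group the runs $2d$ at a time. This produces consecutive blocks, each of size at most $2dc$, that cover all but at most $2dc+2c+2$ elements of $N$.

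As there are many petals, we can find three disjoint sets $S_1,S_2,S_3$, each a union of consecutive petals, that are covered by these blocks and each have more than $4d^2c$ elements. Each $S_i$ meets more than $2d$ blocks. By~\eqref{eq:middle} and Lemma~\ref{lem:split}, it splits fewer than $2d$ of them, so it contains a block $Y_i$. We may assume that $Y_1,Y_2,Y_3$ occur in this order. Then~\eqref{eq:blocks} and~\eqref{eq:middle} give
\[
 \lambda_N(S_2)\ge\rho(Y_2,Y_1)+\rho(Y_3,Y_2)=2d,
\]
a contradiction.
\end{proof}

Finally, Theorem~\ref{thm:main} applies to large matroids under each of the following connectivity hypotheses.

\begin{corollary}\label{cor:connected}
Let $k,n\ge3$ and $c'\ge1$. Every sufficiently large $(k,c')$-connected matroid has a minor satisfying \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main}. In particular, this holds for sufficiently large $k$-connected matroids, for sufficiently large matroids with a breadth-critical tangle of order at least $k$, and, when $k=4$, for sufficiently large weakly $4$-connected matroids. For $k=4$ the flower has connectivity three or four, and the value four cannot be omitted.
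\end{corollary}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:converse} and Theorem~\ref{thm:main}. A $k$-connected matroid is $(k,k-2)$-connected, and a weakly $4$-connected matroid is $(4,4)$-connected. By the main theorem of~\cite{LC26}, a matroid with a breadth-critical tangle of order at least $k$ is $(k,s)$-connected. The last assertion follows from Theorem~\ref{thm:sharp}, whose examples are $(4,12)$-connected when $k=4$.
\end{proof}

\end{document}
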